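\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\fin}{\hspace*{\fill}\rule{2mm}{2mm}\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\Large\bf MODERATE AND LARGE DEVIATIONS FOR BROWNIAN MOTION IN A RANDOM SCENERY.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
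\end{center}
\vspace{.6cm}

{\bf Abstract.}
{\small Let $X_t=\int_0^t\xi(B_\tau)\,d\tau$, where $B$ is a Brownian motion in $\R^d$ and $\xi$ is an independent scenery, i.i.d.\ over unit cubes. For bounded sceneries, Asselah and Castell proved annealed and quenched large deviations principles for deviations of order $t$. We find the logarithmic asymptotics of the tails of $X_t$, with the exact constant, at every scale between that of the limit theorem and $t$, in every dimension, both annealed and quenched. Boundedness is replaced by a tail condition with the optimal exponent. In each setting one variational formula covers the whole range, including the crossover out of the Gaussian regime.}

\vspace{.3cm}
Moderate deviations. Large deviations. Random scenery. Relative entropy.

\section{Introduction.}

Let $\{\xi(i),i\in\Z^d\}$ be centered i.i.d.\ variables, viewed as a function on $\R^d$ which is constant on unit cubes, and let $B$ be an independent Brownian motion. This paper is about the tails of
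\[
X_t=\int_0^t\xi(B_\tau)\,d\tau .
\]
The discrete version of $X_t$ is the random walk in random scenery of Kesten and Spitzer. Its typical size is $n_t=t^{3/4}$ if $d=1$, $n_t=\sqrt{t\log t}$ if $d=2$, and $n_t=\sqrt t$ if $d\ge3$ (see \cite{KS,Bo}). At the other end of the range, Asselah and Castell \cite{AC} showed that for bounded sceneries $X_t/t$ satisfies a large deviations principle (LDP). The speed is $t^{d/(d+2)}$ when the scenery is averaged (annealed case), and $t/(\log t)^{2/d}$ when it is fixed (quenched case).

Most later work concerns the annealed case for random walks. Gantert, K\"onig and Shi \cite{GKS} treated unbounded sceneries and events $\{X_t\ge b\}$ with $b$ at least of order $t$, and left open the range $n_t\ll b\ll t$. Fleischmann, M\"orters and Wachtel \cite{FMW} found the rate, under Cram\'er's condition, for $b\ll t/\log t$ when $d=2$ and for $b\ll t^{2/3}$ when $d\ge3$. For $d=1$, see \cite{CKS,CL}. Between $t^{2/3}$ and $t$, speeds were obtained in \cite{As} for $d=3$ and in \cite{AC2} for $d\ge5$, without matching constants. In the quenched case, Castell \cite{Ca} studied Gaussian fields in dimension $d\le3$, and Deuschel and Fukushima \cite{DF} studied sceneries with polynomial tails. For the sceneries of \cite{AC}, we know of no quenched asymptotics in the range $n_t\ll b\ll t$.

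We treat the whole range $n_t\ll b=O(t)$ for the Brownian model. The results are simplest when one fixes a budget $s$ and asks which level $X_t$ reaches with probability $e^{-s}$. Heuristically, the budget can be spent in three ways.
\begin{itemize}
\item The path can drift slightly towards the nearby cubes where $\xi$ is positive. At a cost $s_1$, this brings the Gaussian gain $\sqrt{2tvs_1}$, where $v$ is an effective variance.
\item At a cost $s_2=\frac t2\|\nabla f\|_2^2$, the path can fold so that its occupation density is close to $f^2$.
\item At a cost $s_3$, the local averages of the scenery can follow a profile $u$. Together with the folding, this brings the gain $t\int uf^2$.
\end{itemize}
We prove that the annealed level is the best sum of the two gains under the constraint $s_1+s_2+s_3=s$. In the quenched case the scenery cannot be changed. However, the folded path occupies a box of side $r=\sqrt{t/s}$, and it can reach about $s^d$ such boxes at a negligible cost. Hence $s_3=d\log s$ comes for free. One consequence is that for $d\ge4$ the quenched tail is Gaussian up to $b\approx t/(\log t)^{2/d}$, whereas the annealed one is Gaussian only up to $t^{(d+2)/(d+4)}$.

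The method of \cite{AC} starts by discarding the small scales of the scenery. We cannot do so, because these scales produce the Gaussian gain. They have to be controlled precisely, on events which are extremely unlikely. Our main tool is Lemma~\ref{split}. It says that every set of sceneries of probability $e^{-\ell}$ contains the sum of a profile of cost about $\ell$, a small remainder, and a noise with typical behavior. The noise is a sequence of martingale differences, so moment bounds are enough to handle it.

Several ingredients are borrowed. Conditioning on an event and applying the chain rule for entropy is Marton's approach to concentration \cite{Ma}; see \cite{El} for related decompositions in nonlinear large deviations. The exponential change of function in Lemma~\ref{transform} is the one used by Hairer and Labb\'e \cite{HL} for white noise. The localization of the eigenvalue is that of G\"artner and K\"onig \cite{GK}. The fast trips between favorable regions, which convexify the quenched rate, come from \cite{AC}. Finally, the special role of dimension four and the Gagliardo--Nirenberg constants are familiar from the study of principal eigenvalues \cite{MW,CvZ,HsL}.

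Section~\ref{results} contains the statements. The annealed theorem is proved in Section~\ref{annealed}, with tools that serve again for the quenched theorem in Section~\ref{quenched}. Three lemmas and the corollaries are proved in Section~\ref{technical}.

\section{Notations and results.}\label{results}

{\bf The random scenery.} The $\xi(i)$ are i.i.d.\ with law $\nu$, mean $0$ and variance $\sigma^2>0$. We write $\P$ and $\E$ for their joint law and expectation, and $M\in\,]0,\infty]$ for the essential supremum of $\xi(0)$. Let $q=\max(1,d/2)$ if $d\neq2$, and let $q$ be some number in $]1,2[$ if $d=2$. We assume that
\begin{equation}\label{hyp}
\E\exp\big(c|\xi(0)|^q\big)<\infty\quad\mbox{for all }c>0 .
\end{equation}
A function $u$ on $\Z^d$ is identified with the function $u(\lfloor y\rfloor)$ on $\R^d$. Set
\[
H(y)=\sup_{a\in\R}\big\{ay-\log\E e^{a\xi(0)}\big\},\qquad I(u)=\int_{\R^d}H(u(y))\,dy .
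\]
The function $H$ is convex, and by (\ref{hyp}) and Young's inequality,
\begin{equation}\label{H}
H(y)\sim\frac{y^2}{2\sigma^2}\ \mbox{ as }y\to0,\qquad H(y)\ge c_\eta|y|^q\ \mbox{ for }|y|\ge\eta>0 .
\end{equation}

\head{The Brownian motion in random scenery.} $P_y$ is the law of $B$ started at $y$, the scenery being fixed, and $\tilde P_0=\E P_0$ is the annealed law. The levels reached with a budget $s$ are the quantiles
\[
\tilde\bb_t(s)=\inf\{b:\tilde P_0(X_t>b)\le e^{-s}\},\qquad
\bb_t(s)=\inf\{b:P_0(X_t>b)\le e^{-s}\}.
\]
Let $Q(A)=\,]-A/2,A/2[^d$, and let $T_D$ be the exit time of an open set $D$. We write $\bra{\cdot,\cdot}$ for the $L^2$ product, $\EE(f)=\frac12\|\nabla f\|_2^2$, $\Sp(D)=\{f\in H^1_0(D):\|f\|_2=1\}$ and $\Sp=\Sp(\R^d)$. The top Dirichlet eigenvalue of $\frac12\Delta+V$ in $D$ is
\[
\Lambda(V,D)=\sup\{\bra{V,f^2}-\EE(f):f\in\Sp(D)\}.
\]

The Gaussian gain is measured by $v(r)=\sigma^2\|\nabla k_r\|_2^2$, where $k_r=(r^{-2}-\frac12\Delta)^{-1}\ind_{[0,1[^d}$. By Plancherel's formula, as $r\to\infty$,
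\begin{equation}\label{v}
v(r)\sim\begin{cases}
\sigma^2r/\sqrt2&\mbox{if }d=1,\\
\pi^{-1}\sigma^2\log (r^2)&\mbox{if }d=2,\\
v_d:=2\sigma^2\int_0^\infty\!\int_{[0,1]^d}P_y(B_\tau\in[0,1]^d)\,dy\,d\tau&\mbox{if }d\ge3.
\end{cases}
\end{equation}
The gain from folding is measured by
\[
\phi(x)=\sup\{\bra{u,f^2}:\ f\in\Sp,\ \EE(f)\le x,\ I(u)\le1\}\quad(x>0),\qquad\phi(0)=0,
\]
where $u$ ranges over measurable functions on $\R^d$. Let $\hat\phi$ be the least concave majorant of $\phi$ on $[0,\infty[$. Set $\gamma=\min(d/4,1)$, and
\begin{align*}
\kappa&=\sigma\sqrt{2K_d}\ \mbox{ with }\ K_d=\sup\{\|f\|_4^4/\EE(f)^{d/2}:f\in\Sp\}&&\mbox{if }d\le3,\\
\kappa&=\sup\{\bra{u,f^2}/\EE(f):f\in\Sp,\ I(u)\le1\}&&\mbox{if }d\ge4 .
\end{align*}
Thus $K_d$ is a Gagliardo--Nirenberg constant, and $K_1=\sqrt{2/3}$.

\begin{lemma}\label{phi}
(i) For $x,L>0$, the supremum of $\bra{u,f^2}$ over $f\in\Sp$ with $\EE(f)\le x$ and $I(u)\le L$ is $\phi(x')$, where $x'=xL^{2/d}$. Under the same constraints, $\bra{|u|,f^2}\le C(x'^\gamma+x'^{d/(2q)})$.

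(ii) $\phi$ is continuous and nondecreasing, and $\phi(\lambda x)\le\lambda\phi(x)$ for $\lambda\ge1$. The same is true of $\hat\phi$.

(iii) $0<\kappa<\infty$, and $\phi(x)\sim\hat\phi(x)\sim\kappa x^\gamma$ as $x\to0$.
\end{lemma}
We write $\phi^{-1}(y)=\inf\{x\ge0:\phi(x)\ge y\}\in[0,\infty]$, and similarly for $\hat\phi$. We state results for upper tails only. Lower tails, and rate functions on $\R^-$, are obtained by changing $\xi$ into $-\xi$.

\head{The annealed deviations.}

\begin{theo}\label{thA}
Assume (\ref{hyp}). Let $s=s(t)\to\infty$ with $s=O(t^{d/(d+2)})$. Then, as $t\to\infty$,
\begin{equation}\label{A}
\tilde\bb_t(s)\sim\max_{\substack{s_1+s_2+s_3=s\\ s_i\ge0}}
\Big\{\sqrt{2t\,v(\sqrt{t/s})\,s_1}+t\,\phi\Big(\frac{s_2\,s_3^{2/d}}{t}\Big)\Big\}.
\end{equation}
\end{theo}

\begin{coro}\label{coA}
Assume (\ref{hyp}), and let $c_d=(d+2)\,d^{-d/(d+2)}\,2^{-2/(d+2)}$.

(i) Let $n_t\ll b\ll t$. If $d=1$, then $-\log\tilde P_0(X_t\ge b)\sim c_1(b/\kappa)^{4/3}/t$. If $d\ge2$, then
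\[
-\log\tilde P_0(X_t\ge b)\sim\min_{0\le b'\le b}\Big\{\frac{(b-b')^2}{2V_t}+c_d\,t^{\frac d{d+2}}\Big(\frac{b'}{\kappa t}\Big)^{\frac{\max(d,4)}{d+2}}\Big\},
\]
where $V_t=\pi^{-1}\sigma^2t\log t$ if $d=2$, and $V_t=v_dt$ if $d\ge3$.

(ii) Under $\tilde P_0$, $X_t/t$ satisfies a LDP with speed $t^{d/(d+2)}$ and rate function equal to $c_d\,\phi^{-1}(y)^{d/(d+2)}$ for $y\ge0$.
\end{coro}

{\bf Remark.} The two terms in (i) balance at $b\approx t^{2/3}$ if $d=3$, and at $b\approx t^{(d+2)/(d+4)}$ if $d\ge4$. For $d\le2$, the constants agree with those of \cite{CKS,FMW}. Part (ii) is the annealed theorem of \cite{AC} when $\xi$ is bounded. For random walks it is proved in \cite{GKS}, with a tail exponent larger than $\max(1,d/2)$.

\head{The quenched deviations.}

\begin{theo}\label{thQ}
Assume (\ref{hyp}). Let $s=s(t)\to\infty$ with $s=O(t/(\log t)^{2/d})$. Then, as $t\to\infty$,
\begin{equation}\label{Q}
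\bb_t(s)\sim\max_{\substack{s_1+s_2=s\\ s_i\ge0}}
\Big\{\sqrt{2t\,v(\sqrt{t/s})\,s_1}+t\,\hat\phi\Big(\frac{s_2\,(d\log s)^{2/d}}{t}\Big)\Big\}.
\end{equation}
If $d\ge2$, this holds $\P$-a.s. If $d=1$, it holds in $\P$-probability, and $\P$-a.s.\ as soon as $\log s/\log\log t\to\infty$. For $d=1$ and $s=(\log t)^k$ with any $k>0$, almost sure convergence fails.
\end{theo}

\begin{coro}\label{coQ}
Assume (\ref{hyp}).

(i) Let $n_t\ll b\ll t$. Then $-\log P_0(X_t\ge b)$ is equivalent to
\begin{align*}
&\frac{3\,b^4}{128\,\sigma^4\,t^3\,\log^2(b/t^{3/4})}&&\mbox{if }d=1,\\
&\frac{b^2}{2\sigma^2t\,\big[\pi^{-1}\log(t^2/b^2)+2K_2\log(b^2/t)\big]}&&\mbox{if }d=2,\\
&\min_{0\le b'\le b}\Big\{\frac{(b-b')^2}{2v_dt}+\frac{t}{(d\log t)^{2/d}}\Big(\frac{b'}{\kappa t}\Big)^{1/\gamma}\Big\}&&\mbox{if }d\ge3 .
\end{align*}
This holds $\P$-a.s.\ if $d\ge2$. If $d=1$, it holds in probability, and $\P$-a.s.\ when $b/t^{3/4}$ grows faster than every power of $\log t$.

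(ii) $\P$-a.s., $X_t/t$ satisfies under $P_0$ a LDP with speed $t/(\log t)^{2/d}$ and rate function equal to $d^{-2/d}\hat\phi^{-1}(y)$ for $y\ge0$.
\end{coro}

{\bf Remarks.} 1. The Gaussian regime ends at $b\approx t/\log t$ if $d=3$, and at $b\approx t/(\log t)^{2/d}$ if $d\ge4$. In the plane, both mechanisms contribute at each scale $b=t^\alpha$ with $1/2<\alpha<1$. Part (ii) extends the quenched theorem of \cite{AC} to unbounded sceneries. A lower bound of order $|y|^{1/\gamma}$ on its rate function was given in \cite{Ca2} for bounded sceneries.

2. The exponent $\max(1,d/2)$ cannot be lowered. Suppose that $\P(\xi(0)\ge y)\ge e^{-y^p}$ for large $y$, with $p<\max(1,d/2)$. Then $H(y)\le y^p$ for large $y$. If $p<1$, convexity forces $H=0$ on $\R^+$. If $d\ge3$, take $u=\rho^{-d/p}\ind_{Q(\rho)}$ and $f^2$ of order $x\rho^{2-d}$ on $Q(\rho)$, and let $\rho\to0$. In both cases $\phi=\infty$ on $]0,\infty[$, so (\ref{A}) and (\ref{Q}) fail. We do not treat these heavier tails, nor deviations $b\gg t$, nor lattice walks.

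\section{Annealed bounds.}\label{annealed}

We argue along sequences of parameters and omit the index. ``Eventually'' means for all large indices, and constants never depend on the index. The lemmas of this section are stated in a form which also covers the quenched case.

\subsection{Splitting the field.}

A \emph{system of scales} is a sequence of pairs $(r,\ell)$ such that $\ell\to\infty$ and $m=\ell^{2/d}/r^2$ is bounded. One should think of $r$ as the size of the folded path, and of $\ell$ as the entropy available to the scenery. Set
\[
\epsilon=\frac{\sqrt{2v(r)}}r+m^\gamma,\qquad\theta=\frac{\sqrt{2v(r)}}{r\epsilon}\in[0,1],\qquad D=Q(\ell^2).
\]
For any field $u$, let $\bar u(y)=u(ry)/\epsilon$. By Brownian scaling, $X_{r^2s'}$ under $P_{ry}$ has the law of $\epsilon r^2\int_0^{s'}\bar\xi(B_\tau)d\tau$ under $P_y$. For $h,x\ge0$, define
\[
\YY_h(x)=\max_{x_1+x_2=x,\ x_i\ge0}\big\{\theta\sqrt{x_1}+\epsilon^{-1}\phi(mh^{2/d}x_2)\big\},
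\]
and define $\hat\YY_h(x)$ in the same way with $\hat\phi$. By Lemma~\ref{phi}, both functions satisfy
\begin{equation}\label{Y}
c\le\YY_1(1)\le C,\qquad\YY_{h'}(x')\le\lambda^3\,\YY_h(x)\quad\mbox{if }\lambda\ge1,\ h'\le\lambda h,\ x'\le\lambda x .
\end{equation}

Let $G=(1-\frac12\Delta)^{-1}$ on $\R^d$. A function $\zeta$ on $\Z^d$, of at most polynomial growth, is called \emph{$\delta$-quiet} if $w=G\bar\zeta$ satisfies
\[
|w|\le\delta\quad\mbox{and}\quad\big|G(|\nabla w|^2)-\theta^2/2\big|\le\delta\qquad\mbox{on }D .
\]
Both $w$ and $G(|\nabla w|^2)$ lie in $W^{2,p}_{\rm loc}$ for all $p<\infty$. They are thus $C^1$, and It\^o's formula applies to them. We fix an enumeration of $\Z^d$, to which the words ``past'' and ``martingale'' refer. The next lemma is proved in Section~\ref{technical}.

\begin{lemma}\label{noise}
Under a law $\Q$, let $\{\zeta(i),i\in\Z^d\}$ be martingale differences with conditional variances $\sigma_i^2$. Assume that for each $p$, the $p$-th moment of $|\zeta(i)|$ is bounded uniformly in $i$ and in the index. Then, for all $K,\delta,p>0$,
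\[
\Q\Big(\sum_i(\sigma_i^2-\sigma^2)^2\le K\ell\ \mbox{ and $\zeta$ is not $\delta$-quiet}\Big)=O(\ell^{-p}).
\]
\end{lemma}

\begin{lemma}\label{split}
Fix $h,\delta>0$. Eventually, each event $E$ with $\P(E)\ge e^{-h\ell}$ contains a scenery of the form
\begin{equation}\label{dec}
\xi=u+z+\zeta,\qquad I(u)\le(h+\delta)\ell,\qquad\sum_i|z(i)|^q\le\delta\ell,\qquad\zeta\mbox{ is $\delta$-quiet},
\end{equation}
where $u,z,\zeta$ are functions on $\Z^d$.
\end{lemma}

\head{Proof.} Let $\Q=\P(\cdot|E)$. Let $\rho_i$ be the density with respect to $\nu$ of the $\Q$-law of $\xi(i)$ given the past, and let
\[
e_i=\int(\rho_i\log\rho_i-\rho_i+1)\,d\nu .
\]
The integrand is nonnegative. By the chain rule for relative entropy, $\E_\Q\sum_ie_i\le\Ent(\Q|\P)\le h\ell$. Fix $N\ge2$, and set $\Theta(y)=\exp(N(1+|y|^q))$ and $S_i=\{y:\rho_i(y)>\Theta(y)\}$. Define
\[
u(i)=\int y\rho_i\,d\nu,\qquad z(i)=\xi(i)\ind_{S_i}(\xi(i))-\int_{S_i}y\rho_i\,d\nu,
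\]
\[
\zeta(i)=\xi(i)\ind_{S_i^c}(\xi(i))-\int_{S_i^c}y\rho_i\,d\nu .
\]
Then $\xi=u+z+\zeta$. The entropy inequality gives $au(i)-\log\E e^{a\xi(0)}\le e_i$ for all $a$. Hence $I(u)\le\sum_ie_i$.

On $S_i$ we have $\rho_i\log\rho_i-\rho_i+1\ge N|y|^q\rho_i$. Therefore $\int_{S_i}|y|^q\rho_id\nu\le e_i/N$, and
\[
\E_\Q\sum_i|z(i)|^q\le2^qh\ell/N .
\]

The $\zeta(i)$ are martingale differences, and $\E_\Q|\zeta(i)|^p\le2^p\int|y|^p\Theta\,d\nu$ for $p\ge1$. This is finite by (\ref{hyp}). Moreover,
\[
|\rho_i\ind_{S_i^c}-1|\le|\sqrt{\rho_i}-1|(1+\sqrt\Theta),\qquad(\sqrt{\rho_i}-1)^2\le\rho_i\log\rho_i-\rho_i+1 .
\]
By the Cauchy--Schwarz inequality, $|\int y^j(\rho_i\ind_{S_i^c}-1)d\nu|\le C_N\sqrt{e_i}$ for $j=1,2$. Since $\int_{S_i^c}y\rho_id\nu$ is also bounded, we get $(\sigma_i^2-\sigma^2)^2\le C_Ne_i$.

By Markov's inequality, the event $\{\sum_ie_i\le(h+\delta)\ell\}$ has $\Q$-probability at least $\delta/(h+\delta)$. Choose $N$ so large that $\Q(\sum_i|z(i)|^q>\delta\ell)$ is at most half of this number. By Lemma~\ref{noise}, (\ref{dec}) eventually has positive $\Q$-probability. Since $\Q(E)=1$, the lemma follows. \fin

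A quiet noise acts on the quadratic form like a constant. This is the content of the next lemma, also proved in Section~\ref{technical}.

\begin{lemma}\label{transform}
Let $\zeta$ be $\delta$-quiet with $\delta\le1/4$, let $|a|\le a_0$, and let $D'\subset D$ be a cube. The map $g\mapsto f=e^{aw}g/\|e^{aw}g\|_2$ is a bijection of $\Sp(D')$. With $C=C(a_0)$, it satisfies $|f^2-g^2|\le C\delta g^2$ and
\[
\Big|a\bra{\bar\zeta,f^2}-\EE(f)-\frac{a^2\theta^2}4+\EE(g)\Big|\le C\sqrt\delta\,(1+\EE(g)).
\]
\end{lemma}

We now bring in time. Let $s\to\infty$ be a sequence such that
\begin{equation}\label{sl}
\ell\le C\big(s+\ind_{d\ge2}\sqrt{\log r}\big),
\end{equation}
and set $t=sr^2$, $t_0=t/\log s$ and $\tau_0=s^{-4}$.

\begin{lemma}\label{box}
Fix $h,x,\eta>0$. There are constants $a_0,a_1>0$ and a nonrandom sequence $\hat a\in[0,a_0]$ such that eventually, with $\P$-probability at least $1-e^{-h\ell}$, all of the following hold.
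\begin{enumerate}
\item[(a)] $\Lambda(a\bar\xi,D)\le a(\YY_h(x)+\eta)-x$ for some $a=a(\xi)\in[0,a_0]$.
\item[(b)] $\Lambda(\hat a\bar\xi,D)\le\hat a(\hat\YY_h(x)+\eta)-x$.
\item[(c)] $\Lambda(-a_1\bar\xi,D)\le1$.
\item[(d)] $P_y\big(|\int_0^{\tau_0}\bar\xi(B_\tau)d\tau|>\eta s\big)\le e^{-3s}$ whenever $|y|_\infty\le\ell^2/3$.
\end{enumerate}
\end{lemma}

\head{Proof.} By Lemma~\ref{split}, it suffices to show that, for a small fixed $\delta$, eventually every scenery of the form (\ref{dec}) satisfies (a)--(d).

\head{Step 1. The eigenvalues.} We use the Gagliardo--Nirenberg--Sobolev inequality in the form
\begin{equation}\label{GN}
\bra{|V|,f^2}\le C\|V\|_q\,\EE(f)^{d/(2q)},\qquad f\in\Sp .
\end{equation}
For $g\in\Sp$, apply (\ref{GN}) and Lemma~\ref{phi} to $r^{-d/2}g(\cdot/r)$, whose energy is $\EE(g)/r^2$. Since $\gamma\le d/(2q)\le1$ and $m^\gamma\le\epsilon$, we get
\begin{gather}
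\bra{\bar u^+,g^2}\le\epsilon^{-1}\phi\big(m(h+\delta)^{2/d}\EE(g)\big),\label{ubar}\\
\bra{|\bar u|,g^2}\le C(1+\EE(g)),\qquad\bra{|\bar z|,g^2}\le C\delta^{1/q}(1+\EE(g)).\label{zbar}
\end{gather}
Let $\eta'=\eta/(2+2x)$ and $a_0=1/\eta'$. By (\ref{zbar}) and Lemma~\ref{transform}, for $|a|\le a_0$,
\begin{equation}\label{eig}
\Lambda(a\bar\xi,D)\le\frac{a^2\theta^2}4+\sup_{g\in\Sp}\big\{a\bra{\bar u,g^2}-\EE(g)+\delta'(1+\EE(g))\big\},
\end{equation}
where $\delta'=C(\sqrt\delta+\delta^{1/q})$. With (\ref{zbar}), this gives (c) if $a_1$ and $\delta$ are small.

Let $F(x')=\sup\{\bra{\bar u^+,g^2}:g\in\Sp,\ \EE(g)\le x'\}$, with $F(0)=0$. This function is nonnegative and nondecreasing. It is concave because $\EE(|g|)$ is a convex function of $g^2$. Hence
\[
Y(x')=\sup_{x_1+x_2=x'}\{\theta\sqrt{x_1}+F(x_2)+\eta'(1+x_2)\}
\]
is concave, and $Y(x')-\eta'x'$ is nondecreasing. Let $1/a$ be a supergradient of $Y$ at $x$. Then $\eta'\le1/a\le Y(x)/x$, so that $c\le a\le a_0$ with $c>0$ independent of $\delta$. Choose $\delta$ so that $\delta'\le c\eta'$. Since $a^2\theta^2/4=\sup_{x_1}(a\theta\sqrt{x_1}-x_1)$, (\ref{eig}) yields
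\[
\Lambda(a\bar\xi,D)\le\sup_{x'\ge0}\{aY(x')-x'\}=aY(x)-x .
\]
By (\ref{ubar}) and (\ref{Y}), $Y(x)\le\YY_{h+\delta}(x)+\eta/2\le\YY_h(x)+\eta$ for $\delta$ small. This is (a). For (b), repeat the argument with the larger concave function $F(x')=\epsilon^{-1}\hat\phi(m(h+\delta)^{2/d}x')$, which does not depend on $\xi$.

\head{Step 2. Short times.} Let $T=\tau_0\wedge T_D$. For $|y|_\infty\le\ell^2/3$ we have $P_y(T<\tau_0)\le Ce^{-cs^4}$, so we may replace $\tau_0$ by $T$ in (d). We use Khas'minskii's lemma: if $V\ge0$ and $\sup_{y\in D}E_y\int_0^TV(B_\tau)d\tau\le\alpha$, then
\begin{equation}\label{Kh}
P_y\Big(\int_0^TV(B_\tau)d\tau>b\Big)\le2e^{-b/(2\alpha)} .
\end{equation}
First take $V=|\bar u|+|\bar z|$ and $p=\max(2,3d/4)$. As $p\ge\max(2,q)$, (\ref{H}) and (\ref{dec}) give $\|u\|_p+\|z\|_p\le C\ell$. By (\ref{v}) and (\ref{sl}),
\[
\|V\|_p\le C\ell\,r^{1-d/p}/\sqrt{v(r)}\le Cs .
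\]
By H\"older's inequality we can take $\alpha=C\|V\|_p\,\tau_0^{1-d/(2p)}\le Cs^{-1/3}$. So the integral of $V$ exceeds $\eta s/3$ with probability at most $2e^{-cs^{4/3}}$.

Next, $\bar\zeta=w-\frac12\Delta w$, so It\^o's formula gives $|\int_0^T\bar\zeta(B_\tau)d\tau-\MM_T|\le3\delta$, where $\MM=\int\nabla w(B)\cdot dB$. Let $\Gamma=G(|\nabla w|^2)$. Then, eventually, for all $y\in D$,
\[
E_y\int_0^T|\nabla w|^2(B_\tau)d\tau=E_y\Big[\int_0^T\Gamma(B_\tau)d\tau+\Gamma(y)-\Gamma(B_T)\Big]\le\tau_0+2\delta\le3\delta .
\]
We apply (\ref{Kh}) to the event that the bracket of $\MM$ at time $T$ exceeds $\sqrt\delta s$, and the exponential martingale inequality on its complement. This gives
\[
P_y(|\MM_T|>\eta s/3)\le2e^{-s/(6\sqrt\delta)}+2e^{-\eta^2s/(18\sqrt\delta)} ,
\]
and (d) follows for $\delta$ small. \fin

These estimates are turned into tail bounds as follows. Let $D^*=Q(s\log s)$ and $|y|\le s$. Eventually $P_y(T_{D^*}\le2s)\le e^{-3s}$. The density of $B_{\tau_0}$ is at most $s^{2d}$, and $|D^*|\le s^{2d}$. Suppose that the inequality in (d) holds at $y$. The Markov property at time $\tau_0$, Chebyshev's inequality and the Feynman--Kac formula give, for $a\ge0$, $b\in\R$ and $1\le s'\le2s$,
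\begin{equation}\label{FK}
P_{ry}\big(\pm X_{r^2s'}\ge(b+\eta)\epsilon t\big)\le2e^{-3s}+s^{4d}\exp\big(-abs+(s'-\tau_0)\Lambda(\pm a\bar\xi,D^*)\big).
\end{equation}
In particular, suppose that the inequality in (d) holds for all $|y|\le s$, and that $\Lambda(-a_1\bar\xi,D^*)\le2$. Then eventually, with $c_0=\min(1,a_1\eta/2)$,
\begin{equation}\label{trip}
P_y(X_{t'}\le-2\eta\epsilon t)\le e^{-c_0s}\qquad\mbox{for all }|y|\le rs,\ \ t_0\le t'\le3t_0 .
\end{equation}

\subsection{The annealed lower bound.}

Let $\iota>0$ be a small parameter. A cube $Q$ is a \emph{$(t',b',s')$-pocket} if the points $y\in Q$ such that
\[
P_y(X_{t'}\ge b',\ T_Q>t')\ge e^{-s'}
\]
make up a fraction at least $e^{-\iota s'}$ of the volume of $Q$. We call these points \emph{entrances}. Being a pocket depends only on the scenery in $Q$.

\begin{lemma}\label{pocket}
Consider a system of scales with $\theta\to\theta_0$, and a sequence $S\to\infty$. Let $g\in\Sp$ be smooth and $U\ge0$ be continuous, both with compact support in $Q(A)$. Assume that
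\[
\limsup\epsilon\|U\|_\infty<M,\qquad\limsup\ell^{-1}\sum_iH(\epsilon U(i/r))<h .
\]
Let $x_1\ge0$, $x>x_1+\EE(g)$ and $b<b_0:=\theta_0\sqrt{x_1}+\bra{U,g^2}$. Then, for any $\iota>0$, eventually $Q(Ar)$ is a $(Sr^2,\,b\epsilon Sr^2,\,xS)$-pocket with probability at least $e^{-h\ell}$. If $U=0$, this probability is $1-O(\ell^{-p})$ for every $p$.
\end{lemma}

\head{Proof.} Let $u(i)=\epsilon U(i/r)$, so that $\bar u\to U$ uniformly. We claim that for some $\delta>0$, eventually $Q(Ar)$ is a pocket whenever $\xi-u$ is $\delta$-quiet.

If not, there is a subsequence of sceneries for which $Q(Ar)$ is not a pocket and $\xi-u$ is $\delta$-quiet with $\delta\to0$. By Lemma~\ref{transform}, for every $a\in\R$,
\[
\Lambda(a\bar\xi,Q(A))\to L(a):=a^2\theta_0^2/4+\Lambda(aU,Q(A)).
\]
The function $L$ is differentiable, since the top eigenvalue is simple and isolated. Let $\Pi_a$ be the Dirichlet semigroup of $\frac12\Delta+a\bar\xi$ in $Q(A)$ at time $S$. Its norm in $L^2$ is $e^{SL(a)+o(S)}$. For bounded $f\in\Sp(Q(A))$, positivity of the kernel and Jensen's inequality give
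\[
\|f\|_\infty^2\bra{1,\Pi_a1}\ge\bra{f,\Pi_af}\ge\exp\big(S(a\bra{\bar\xi,f^2}-\EE(f))\big).
\]
Take for $f$ the image, by the map of Lemma~\ref{transform}, of a smooth compactly supported near-maximizer for $\Lambda(aU,Q(A))$. We obtain $\bra{1,\Pi_a1}=e^{SL(a)+o(S)}$.

Let $Z$ be the set of $y\in Q(A)$ such that $ry$ is an entrance. Since $|Z|\le A^de^{-\iota xS}$, the term $\bra{\ind_Z,\Pi_a1}$ is exponentially smaller than $\bra{1,\Pi_a1}$. Hence the finite measures
\[
\mu(\cdot)=\int_{Q(A)\setminus Z}P_y\Big(\frac1S\int_0^S\bar\xi(B_\tau)d\tau\in\cdot\,,\ T_{Q(A)}>S\Big)dy
\]
satisfy $S^{-1}\log\int e^{aSb'}\mu(db')\to L(a)$ for all $a$. Moreover, $L(a)\ge ab_0-x_1-\EE(g)$ for all $a$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, applied to $\mu/\mu(\R)$, thus gives
\[
\mu(]b,\infty[)\ge\exp\big(-(x_1+\EE(g))S-o(S)\big).
\]
But $\mu(]b,\infty[)\le A^de^{-xS}$ by definition of $Z$. This contradiction proves the claim.

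Now let $\Q$ be the product of the exponential tilts of $\nu$ with means $u(i)$, so that $\Ent(\Q|\P)=I(u)$. The tilting parameters are bounded. Therefore the variables $\xi(i)-u(i)$ have bounded moments, and $(\sigma_i^2-\sigma^2)^2\le Cu(i)^2\le CH(u(i))$. By Lemma~\ref{noise}, the event $E$ that $Q(Ar)$ is a pocket has $\Q(E)=1-O(\ell^{-p})$. If $U=0$, then $\Q=\P$. In general we conclude with the entropy inequality $\log\P(E)\ge-(I(u)+\log2)/\Q(E)$. \fin

One or two pockets are enough to reach the optimal level.

\begin{lemma}\label{plan}
Assume (\ref{sl}), $m\to m_0$ and $\theta\to\theta_0$. Fix $h,x,\eta>0$. There are one or two cubes $Q_j$, with sides between $re^{-o(s)}$ and $O(r)$, triples $(t_j,b_j,s_j)$ and constants $h_j$, with the following properties. For any $\iota>0$, eventually $Q_j$ is a $(t_j,b_j,s_j)$-pocket with probability at least $e^{-h_j\ell}$, and
\[
\sum t_j=t-3t_0,\qquad\sum s_j\le(x+\eta)s,\qquad\sum b_j\ge(\YY_h(x)-\eta)\epsilon t,\qquad\sum h_j\le h+\eta .
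\]
The same statement holds with $\hat\YY_h(x)$ and $\max h_j$ in place of $\YY_h(x)$ and $\sum h_j$. If $\theta_0=1$, there is only one cube, and it is a pocket with probability $1-O(\ell^{-p})$ for every $p$.
\end{lemma}

\head{Proof.} In the suprema defining $\phi$ and $\kappa$, we may take $f$ smooth with compact support, and $u\ge0$ continuous with compact support and $\sup u<M$. This changes $\EE(f)$ and $\bra{u,f^2}$ by as little as we wish. Indeed, $I$ does not increase when we pass to $u^+$, truncate, multiply by a constant slightly less than one, and mollify. Each pocket below is given by Lemma~\ref{pocket}, with $x$, $b$ and $h$ in that lemma close enough to their limiting values.

\emph{Case 1: $m_0>0$.} Then $\theta_0=0$, $\epsilon\to\epsilon_0>0$ and $\ell/r^d\to m_0^{d/2}$. Choose $u$ and $g$ with $I(u)\le hm_0^{d/2}$, $\EE(g)<x+\eta$, and $\bra{u,g^2}$ close to $\phi(m_0h^{2/d}x)$. Use $U=u/\epsilon_0$, $x_1=0$ and $Sr^2=t-3t_0$. This proves the statement for $\YY$. For $\hat\YY$, approximate $\hat\phi(m_0h^{2/d}x)$ by
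\[
\lambda\phi(m_0h^{2/d}x')+(1-\lambda)\phi(m_0h^{2/d}x''),\qquad\lambda x'+(1-\lambda)x''=x,\quad0<\lambda<1 .
\]
Use two pockets as above, for $x'$ and $x''$, with durations $\lambda(t-3t_0)$ and $(1-\lambda)(t-3t_0)$.

In the remaining cases $m_0=0$. Then $\epsilon\to0$. By Lemma~\ref{phi}, $\YY_h(x)$ and $\hat\YY_h(x)$ have a common limit, which is of the form
\[
\theta_0\sqrt{x_1}+y_2,\qquad y_2=(1-\theta_0)\,\kappa\,(h^{2/d}x_2)^\gamma,\qquad x_1+x_2=x .
\]

\emph{Case 2: $y_2=0$.} Use this $x_1$, with $U=0$, $\EE(g)$ small and $Sr^2=t-3t_0$. This covers $\theta_0=1$.

\emph{Case 3: $y_2>0$ and $d\le3$.} Take $g$ with $\EE(g)=x_2$ and $\|g\|_4^4$ close to $K_dx_2^{d/2}$. Let $U=(1-\theta_0)\sigma\sqrt{2h}\,g^2/\|g\|_4^2$. Then $\bra{U,g^2}$ is close to $y_2$. Since $(1-\theta)^2\epsilon^2r^d=\ell$, (\ref{H}) gives $\sum_iH(\epsilon U(i/r))\sim h\ell$. Again one pocket, with $Sr^2=t-3t_0$, is enough.

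\emph{Case 4: $y_2>0$ and $d\ge4$.} For the first pocket we use the system of scales $(\ell^{1/d},\ell)$, whose parameters $\epsilon$ and $\theta$ tend to $1$ and $0$. Take $U$ and $g$ with $I(U)\le h$ and $\bra{U,g^2}/\EE(g)$ close to $\kappa h^{2/d}$. Apply Lemma~\ref{pocket} with $S=x_2s/\EE(g)$ and with $0$ in place of $x_1$. In terms of the original scales, the duration is $t_1=x_2mt/\EE(g)=o(t)$, the cost is close to $x_2s$, and the gain is close to $\kappa h^{2/d}x_2mt\sim y_2\epsilon t$. The second pocket is that of Case 2, with duration $t-3t_0-t_1$ and $h_2$ as small as we wish.

It remains to check the side of $Q_1$ in this case. Since $\theta_0<1$, we have $m\ge c/r$, hence $r\le C\ell$, and $r=O(s)$ by (\ref{sl}). So this side is at least $1\ge re^{-o(s)}$. \fin

\begin{lemma}\label{tour}
In the setting of Lemma~\ref{plan}, let $\eta<1$, $c_0>0$ and $\iota(x+\eta)\le\min(c_0/2,\eta)$. Eventually, the following holds for every scenery satisfying (\ref{trip}). If the ball of center $0$ and radius $R=rs^{1-\eta}$ contains, for each $j$, a translate of $Q_j$ which is a $(t_j,b_j,s_j)$-pocket, then
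\[
P_0\Big(X_{t'}\ge\sum b_j-6\eta\epsilon t\Big)\ge e^{-(x+3\eta)s}\qquad\mbox{for all }t'\in[t,t+t_0].
\]
\end{lemma}

\head{Proof.} Between two points of the ball, the heat kernel at time $t_0$ is at least $(2\pi t_0)^{-d/2}e^{-2R^2/t_0}=r^{-d}e^{-o(s)}$. Start anywhere in the ball. With probability at least
\[
e^{-\iota s_j-o(s)}-e^{-c_0s}=e^{-\iota s_j-o(s)},
\]
the point $B_{t_0}$ is an entrance of the $j$-th pocket and $X_{t_0}>-2\eta\epsilon t$. The path then stays in this pocket for a time $t_j$ and collects at least $b_j$, with probability at least $e^{-s_j}$. We do this for each pocket in turn. A time between $t_0$ and $3t_0$ is then left. By (\ref{trip}), the path loses at most $2\eta\epsilon t$ during that time, with probability at least $1/2$. The Markov property gives the result. \fin

We now prove the lower bound in Theorem~\ref{thA}. Take $r=\sqrt{t/s}$ and $\ell=s$. Then $m=s^{(d+2)/d}/t$ is bounded, (\ref{sl}) holds, and $D^*\subset D$. The right hand side of (\ref{A}) equals $\epsilon t\,y^*$, where
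\[
y^*=\max_{x+h=1}\YY_h(x)
\]
is bounded away from $0$ and $\infty$. Passing to a subsequence, we may assume that $m$ and $\theta$ converge, and that a maximizer converges to some $(x^*,h^*)$. For small $\eta$, set $x=(1-7\eta)x^*+\eta$ and $h=(1-7\eta)h^*+\eta$. Then $x+h=1-5\eta$, and by (\ref{Y}), eventually $\YY_h(x)\ge(1-7\eta)^3y^*$.

By Lemma~\ref{box} with $2$ in place of $h$, (\ref{trip}) holds with probability at least $1-e^{-2s}$. Fix $\iota$ as in Lemma~\ref{tour}. Place lattice translates of the cubes of Lemma~\ref{plan} at distance $O(r)$ from the origin, in such a way that no unit cell meets two of them. By independence, they are all pockets with probability at least $e^{-(h+\eta)s}$. Hence, eventually,
\[
\tilde P_0\big(X_t\ge(\YY_h(x)-7\eta)\epsilon t\big)\ge\big(e^{-(h+\eta)s}-e^{-2s}\big)e^{-(x+3\eta)s}>e^{-s}.
\]
Letting $\eta\to0$, we get $\liminf\tilde\bb_t(s)/(\epsilon ty^*)\ge1$. \fin

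\subsection{The annealed upper bound.}

We keep the same scales. Fix an integer $N\ge1$ and let $\eta=1/N$. For $1\le j\le N+1$, let $\Omega_j$ be the event of Lemma~\ref{box} for
\[
h_j=j\eta,\qquad x_j=1+2\eta-h_j .
\]
Set $h_0=0$ and $\Omega_0=\emptyset$, so that $\P(\Omega_j^c)\le e^{-h_js}$ for $0\le j\le N+1$. By (\ref{Y}), $\YY_{h_j}(x_j)\le(1+2\eta)^3y^*$. Let $b=((1+2\eta)^3y^*+2\eta)\epsilon t$. On $\Omega_j$, (a), (d) and (\ref{FK}) give $P_0(X_t\ge b)\le e^{-x_js+o(s)}$, uniformly in the scenery. Since $h_{j-1}+x_j=1+\eta$,
\[
\tilde P_0(X_t\ge b)\le\P(\Omega_{N+1}^c)+\sum_{j=1}^{N+1}\P(\Omega_j\setminus\Omega_{j-1})\,e^{-x_js+o(s)}\le e^{-(1+\eta)s+o(s)} .
\]
Thus eventually $\tilde\bb_t(s)\le b$. Letting $N\to\infty$ completes the proof of Theorem~\ref{thA}. \fin

\section{Quenched bounds.}\label{quenched}

Let $\beta(t,s)$ be the right hand side of (\ref{Q}). Consider a sequence $(t,s)$ with $t,s\to\infty$ and $s=O(t/(\log t)^{2/d})$. We use the scales
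\[
r=\sqrt{t/s},\qquad\ell=d\log s+\ind_{d\ge2}\sqrt{\log t}.
\]
The second term in $\ell$ only serves to make the error probabilities summable. The ratio $m$ is bounded and (\ref{sl}) holds. Passing to a subsequence, we assume that $m\to m_0$ and $\theta\to\theta_0$.

If $d=1$, then $\theta\le C\ell^{-1/2}$, so $\theta_0=0$. If $d\ge2$ and $\log s\le(\log t)^{3/4}$ infinitely often, then along these indices $\ell=O((\log r)^{3/4})$, so $\theta_0=1$ by (\ref{v}). Hence
\begin{equation}\label{alt}
\mbox{either }\ \ell\sim d\log s,\qquad\mbox{or }\ d\ge2\mbox{ and }\theta_0=1 .
\end{equation}
In the second case the terms containing $\hat\phi$ are negligible. So in both cases $\beta(t,s)\sim\epsilon t\,\hat\YY_1(1)$.

\subsection{Quenched upper bound.}\label{qub}

{\bf Step 1. Localization.} Let $L=\lfloor r\ell^2/3\rfloor/r$. Choose smooth functions $\chi_y$, $y\in L\Z^d$, supported in $y+[-L,L]^d$, with $\sum\chi_y^2=1$ and $\sum|\nabla\chi_y|^2\le C/L^2$. Since
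\[
\sum_y\EE(\chi_yf)=\EE(f)+\frac12\sum_y\int|\nabla\chi_y|^2f^2,
\]
we have, for any locally bounded $V$,
\begin{equation}\label{IMS}
\Lambda(V,D^*)\le\max_y\Lambda(V,y+D)+C/L^2 .
\end{equation}
The maximum is over the $y\in L\Z^d$ such that $y+[-L,L]^d$ meets $D^*$. There are at most $C(s\log s)^d$ of them, and the translations by these $y$ preserve the law of $\bar\xi$. So the conclusions of Lemma~\ref{box} hold in all the boxes $y+D$, outside an event of probability at most
\begin{equation}\label{union}
C(s\log s)^de^{-h\ell}.
\end{equation}
When they do, the inequality in (d) holds throughout $D^*$. By (c) and (\ref{IMS}), (\ref{trip}) holds as well.

\head{Step 2. The bound.} Fix a small $\eta$ and take $h=x=1+\eta$. Then (\ref{union}) is eventually at most $e^{-\eta\ell/2}$. The number $\hat a$ is the same for all the boxes, so that, outside the exceptional event,
\[
\Lambda(\hat a\bar\xi,D^*)\le\hat a(\hat\YY_h(x)+\eta)-x+o(1).
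\]
By (\ref{FK}), $P_0(X_{t'}\ge(\hat\YY_h(x)+2\eta)\epsilon t)\le e^{-(1+\eta)s+o(s)}$, uniformly in $t'\in[t,t+t_0]$. By (\ref{Y}), eventually, with probability at least $1-e^{-\eta\ell/2}$, we have both (\ref{trip}) and
\begin{equation}\label{qup}
\bb_{t'}(s)\le\big((1+\eta)^3\hat\YY_1(1)+2\eta\big)\epsilon t\qquad\mbox{for all }t'\in[t,t+t_0].
\end{equation}

\subsection{Quenched lower bound.}

{\bf Step 1. Finding the pockets.} Apply the version of Lemma~\ref{plan} for $\hat\YY$, with $x=1-4\eta$ and $h=1-3\eta$, and fix $\iota$ as in Lemma~\ref{tour}.

If $\theta_0=1$, the cube at the origin is a pocket with probability $1-O(\ell^{-p})$ for every $p$. If $\theta_0<1$, then $\ell\sim d\log s$ by (\ref{alt}). The ball of radius $rs^{1-\eta}$ contains at least $cs^{d(1-\eta)}$ lattice translates of $Q_j$, no two of which meet the same unit cell. Each is a pocket with probability at least $e^{-(1-2\eta)\ell}$. So the probability that none of them is a pocket is eventually at most $\exp(-e^{\eta\ell/2})$.

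If the pockets exist and (\ref{trip}) holds, Lemma~\ref{tour} and (\ref{Y}) give
\begin{equation}\label{qlow}
\bb_{t'}(s)\ge\big((1-4\eta)^3\hat\YY_1(1)-7\eta\big)\epsilon t\qquad\mbox{for all }t'\in[t,t+t_0].
\end{equation}

\head{Step 2. Almost sure convergence.} Fix $\eta'>0$, and set
\[
p(t,s)=\P\Big(\Big|\frac{\bb_{t'}(s)}{\beta(t,s)}-1\Big|>\eta'\ \mbox{ for some }t'\in\Big[t,t+\frac t{\log t}\Big]\Big).
\]
By (\ref{qup}) and (\ref{qlow}), every sequence $(t,s)$ as above has a subsequence along which $p(t,s)=O(\ell^{-13})$ if $d\ge2$, and $p(t,s)\le s^{-c}$ for some $c>0$ if $d=1$. This proves convergence in probability.

Recall that $\ell\ge\sqrt{\log t}$ when $d\ge2$. Arguing by contradiction, we find for each $K$ a number $N$ such that $p(t,s)\le(\log t)^{-6}$ whenever
\[
t\ge N,\qquad N\le s\le Kt/(\log t)^{2/d},\qquad\mbox{and, if }d=1,\quad s\ge(\log t)^N .
\]
Apply this to the pairs $(t,s)=(e^{\sqrt n},e^{\sqrt k})$, $k\le n$, which satisfy these conditions. Since $\sum_nn\cdot n^{-3}<\infty$, almost surely only finitely many of the corresponding events occur. The intervals $[t,t+t/\log t]$ with $t=e^{\sqrt n}$ cover a half-line. Moreover $\bb_t(s)$ is monotone in $s$, and $\beta(t',s')\sim\beta(t,s)$ if $t'\sim t$ and $s'\sim s$. Letting $\eta'\to0$ and $K\to\infty$ along sequences, we get the almost sure statements. The null set does not depend on the function $s(t)$.

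\head{Step 3. The exception in dimension one.} Let $d=1$, $s=(\log t)^k$ and $t=e^{n^2}$, so that $s=n^{2k}$. Here $m\to0$, $\theta\to0$ and $\hat\YY_h(x)\to\kappa h^{1/2}x^{1/4}$. By (\ref{union}) with $h=2+1/k$ and the Borel--Cantelli lemma, (\ref{trip}) holds almost surely for all large $n$.

Now apply Lemma~\ref{plan} with $h=1+1/(4k)$, $x=1-4\eta$ and a small $\eta\le1/(8k)$. We are in Case 3, with a single cube. With $R=rs^{1-\eta}$, the interval $[R/2,R]$ contains a pocket with probability at least $cs^{1-h-2\eta}\ge c/n$. For large $n$ these intervals meet disjoint sets of cells. By independence, a pocket is found for infinitely many $n$, almost surely. Lemma~\ref{tour} then gives
\[
\limsup_{t\to\infty}\frac{\bb_t(s)}{\beta(t,s)}\ge h^{1/2}x^{1/4}-\frac{7\eta}\kappa\qquad\P\mbox{-a.s.},
\]
which exceeds $1$ for small $\eta$. This completes the proof of Theorem~\ref{thQ}. \fin

\section{Technical lemmas.}\label{technical}

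\noindent{\bf Proof of Lemma~\ref{phi}.}
The change $(u,f)\mapsto(u(\lambda\,\cdot),\lambda^{d/2}f(\lambda\,\cdot))$ preserves $\bra{u,f^2}$ and $\|f\|_2$. It multiplies $\EE$ by $\lambda^2$ and $I$ by $\lambda^{-d}$. This proves the identity in (i) and reduces the inequality to $L=1$.

Let $I(u)\le1$ and $\EE(f)\le x$. If $d\ge4$, then $q\ge2$, so $\|u\|_q\le C$ by (\ref{H}), and $\bra{|u|,f^2}\le Cx$ by (\ref{GN}). If $d\le3$, fix $\eta>0$ and write $u=u'+u''$, where $u'=u\ind_{|u|\le\delta}$. For $\delta$ small, (\ref{H}) gives $\|u'\|_2\le(1+\eta)\sigma\sqrt2$ and $\|u''\|_q\le C_\eta$. By the Cauchy--Schwarz inequality and (\ref{GN}),
\begin{equation}\label{maj}
\bra{|u|,f^2}\le(1+\eta)\kappa x^{d/4}+C_\eta x^{d/(2q)} .
\end{equation}
This proves (i).

In the definition of $\phi$ we may assume $u\ge0$. For fixed $u$, the supremum over $f$ is a nonnegative concave function of $x$, because $\EE(|f|)$ is convex in $f^2$. Thus $\phi(\lambda x)\le\lambda\phi(x)$ for $\lambda\ge1$. With monotonicity and (i), this implies continuity. The bound in (i) is concave, so it also bounds $\hat\phi$. Being concave and nonnegative, $\hat\phi$ has the properties listed in (ii).

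If $d\ge4$, then $\phi(x)/x$ increases to $\kappa$ as $x\downarrow0$, and $\phi(x)\le\hat\phi(x)\le\kappa x$. The constant $\kappa$ is clearly positive, and it is finite by (i). If $d\le3$, the right hand side of (\ref{maj}) is concave, hence bounds $\hat\phi$, and $d/(2q)>d/4$. This gives the upper bound in (iii). For the lower bound, dilate a smooth compactly supported near-maximizer $f$ for $K_d$ so that $\EE(f)=x$, and set $u=(1-\eta)\sigma\sqrt2\,f^2/\|f\|_4^2$. As $x\to0$ we have $\|u\|_\infty\to0$, so $I(u)\le1$ for small $x$. Finally, $\bra{u,f^2}=(1-\eta)\sigma\sqrt2\,\|f\|_4^2$. \fin

\head{Proof of Lemma~\ref{noise}.}
Let $\Omega$ be the event $\{\sum_i(\sigma_i^2-\sigma^2)^2\le K\ell\}$. Write $[\,\cdot\,]_p$ for the norm of $L^p(\Q)$, with $p\ge2$. Constants may depend on $p$. By the inequalities of Burkholder and Minkowski, martingale differences $Z_i$ satisfy
\begin{equation}\label{Bu}
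\Big[\sum Z_i\Big]_p\le C\Big(\sum[Z_i]_p^2\Big)^{1/2}.
\end{equation}
The moment assumption implies that $\zeta$ has at most polynomial growth, almost surely. Since $k_r$ and $\nabla k_r$ decay exponentially, we can write
\[
w(y)=\frac1{\epsilon r^2}\sum_i\zeta(i)k_r(ry-i),\qquad\nabla w(y)=\frac1{\epsilon r}\sum_i\zeta(i)\nabla k_r(ry-i).
\]
Set $d'=\min(d,3)$ and $\omega=\ell^{-1/(2d)}$. We have
\begin{equation}\label{om}
r^{-1/2}\le C\omega,\qquad\epsilon^{-1}r^{-d'/2}\le C\omega,\qquad\theta\sqrt{\ell/r^d}\le C\omega .
\end{equation}
The first bound holds because $m$ is bounded. For the second, use $\epsilon\ge\ell^{1/2}r^{-d/2}$ if $d\le3$, and $\epsilon\ge c/r$ if $d\ge4$. For the third, note that $\theta m^{d/4}\le C\theta\epsilon=C\sqrt{2v(r)}/r\le Cr^{-1/2}$.

\head{Step 1. Linear terms.} We have $k_r(y-i)=\int_0^\infty e^{-\tau/r^2}P_y(\lfloor B_\tau\rfloor=i)\,d\tau$, and
\[
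\sum_iP_y(\lfloor B_\tau\rfloor=i)^2\le\min(1,\tau^{-d/2})\le\tau^{-d'/2}.
\]
By Minkowski's inequality, $(\sum_ik_r(y-i)^2)^{1/2}\le Cr^{2-d'/2}$. The usual bound on the gradient of the resolvent kernel gives $|\nabla k_r(y)|\le C(1+|y|)^{1-d}e^{-|y|/r}$. Hence the $\Z^d$-periodic function
\[
N_r(y)=\sum_i|\nabla k_r(y-i)|^2
\]
is bounded by $Cv(r)$. Its mean is $v(r)/\sigma^2$. By (\ref{Bu}) and (\ref{om}), for all $y$,
\begin{equation}\label{lin}
[w(y)]_p\le C\omega,\qquad[\nabla w(y)]_p\le C .
\end{equation}

\head{Step 2. The quadratic term.} Let $p_\tau$ be the heat kernel, and fix $y$ and $\tau\ge r^{-2}$. Then $p_\tau*|\nabla w|^2(y)=\sum_{i,j}\alpha_{ij}\zeta(i)\zeta(j)$, where
\[
\alpha_{ij}=(\epsilon r)^{-2}\int p_\tau(y-y')\,\nabla k_r(ry'-i)\cdot\nabla k_r(ry'-j)\,dy' .
\]
The matrix $\alpha$ is positive semidefinite. The heat kernel of the unit torus at time $\tau r^2$ is $1+O(1/(\tau r^2))$, uniformly. Integrating it against $N_r$, we get
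\[
\sigma^2\,{\rm tr}\,\alpha=\theta^2/2+O(1/(\tau r^2)).
\]
For $\psi\in\ell^2(\Z^d)$,
\[
\sum_{i,j}\alpha_{ij}\psi(i)\psi(j)\le\tau^{-d/2}\|\nabla G\bar\psi\|_2^2\le\tau^{-d/2}\|\bar\psi\|_2^2=\tau^{-d/2}\epsilon^{-2}r^{-d}\|\psi\|_2^2 .
\]
The sum $\sum\alpha_{ij}^2$ is at most the trace times the operator norm, hence at most $C\tau^{-d/2}\omega^2$. Also $\alpha_{ii}\le C\tau^{-d/2}\theta^2r^{-d}$, so that $\sum_i\alpha_{ii}^2\le C\tau^{-d/2}\theta^2r^{-d}$. Now
\[
\sum_{i,j}\alpha_{ij}\zeta(i)\zeta(j)-\sigma^2{\rm tr}\,\alpha
=2\sum_j\zeta(j)\sum_{i<j}\alpha_{ij}\zeta(i)+\sum_i\alpha_{ii}(\zeta(i)^2-\sigma_i^2)+\sum_i\alpha_{ii}(\sigma_i^2-\sigma^2).
\]
The first two terms are sums of martingale differences. By (\ref{Bu}), applied twice with H\"older's inequality for the first one, their norms are at most $C(\sum\alpha_{ij}^2)^{1/2}$. On $\Omega$, the third term is at most $C\tau^{-d/4}\theta\sqrt{\ell/r^d}$ in absolute value, by the Cauchy--Schwarz inequality. Using (\ref{om}), we obtain
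\[
\big[\ind_\Omega\,(p_\tau*|\nabla w|^2(y)-\theta^2/2)\big]_p\le C\tau^{-d/4}\omega+C/(\tau r^2).
\]
By (\ref{lin}), the left hand side is also at most $C$ for all $\tau>0$. We use the latter bound for $\tau\le\ell^{-1/d^2}$, the former one otherwise, and integrate against $e^{-\tau}d\tau$. With $\Gamma=G(|\nabla w|^2)$, this gives
\begin{equation}\label{quad}
[\ind_\Omega(\Gamma(y)-\theta^2/2)]_p\le C\ell^{-c},
\end{equation}
where $c=1/(4d^2)$. The gradient of the kernel of $G$ is integrable, so (\ref{lin}) also gives $[\nabla\Gamma(y)]_p\le C$.

\head{Step 3. Suprema.} Let $Y$ be $w$ or $\ind_\Omega(\Gamma-\theta^2/2)$, and let $p>d$. On a unit cube, $\|Y\|_\infty\le C\|Y\|_{L^p}^{1-d/p}\|Y\|_{W^{1,p}}^{d/p}$. By (\ref{lin}), (\ref{quad}) and H\"older's inequality, the $p$-th moment of this supremum is at most $C\ell^{-c(p-d)}$. Since $D$ is covered by $C\ell^{2d}$ unit cubes,
\[
\Q\big(\sup\nolimits_D|Y|>\delta\big)\le C\delta^{-p}\ell^{2d-c(p-d)} .
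\]
As $p$ is arbitrary, the lemma is proved. \fin

\head{Proof of Lemma~\ref{transform}.}
The function $w$ is Lipschitz on $D$, so the map is a bijection. The weight $\rho=e^{2aw}/\|e^{aw}g\|_2^2$ satisfies $|\rho-1|\le C\delta$ on $D$, and $f^2=\rho g^2$. Let $W=|\nabla w|^2$. We use $\bar\zeta=w-\frac12\Delta w$, integrate by parts and complete the square:
\begin{align*}
a\bra{\bar\zeta,f^2}-\EE(f)&=\int\Big(aw+\frac{a^2}2W\Big)f^2-\frac12\int|\nabla f-af\nabla w|^2\\
&=\int\rho\,\Big[\Big(aw+\frac{a^2}2W\Big)g^2-\frac12|\nabla g|^2\Big].
\end{align*}
It is therefore enough to show that
\begin{equation}\label{W}
|\bra{W,g^2}-\theta^2/2|\le C\sqrt\delta\,(1+\EE(g)).
\end{equation}
Let $\Gamma=GW\ge0$ and $\Psi_\pm=\sqrt\delta\pm(\Gamma-\theta^2/2)$. On $D$, these two functions take values in $[\sqrt\delta-\delta,\sqrt\delta+\delta]$, and $-\frac12\Delta\Psi_\pm=\pm(W-\Gamma)$. Integrating by parts,
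\[
\pm\int\frac{W-\Gamma}{\Psi_\pm}\,g^2=\int\Big(g\nabla g\cdot\frac{\nabla\Psi_\pm}{\Psi_\pm}-\frac{g^2|\nabla\Psi_\pm|^2}{2\Psi_\pm^2}\Big)\le\EE(g).
\]
Since $W$ and $\Gamma$ are nonnegative, these two inequalities give
\[
\frac{1-\sqrt\delta}{1+\sqrt\delta}\bra{\Gamma,g^2}-\sqrt\delta\,\EE(g)\le\bra{W,g^2}\le\frac{1+\sqrt\delta}{1-\sqrt\delta}\bra{\Gamma,g^2}+2\sqrt\delta\,\EE(g).
\]
As $|\bra{\Gamma,g^2}-\theta^2/2|\le\delta$, this proves (\ref{W}). \fin

\head{Proof of Corollaries~\ref{coA} and~\ref{coQ}.}
We use the fact that the maximum of $s_2s_3^{2/d}$ under $s_2+s_3=s'$ is $(s'/c_d)^{(d+2)/d}$.

(i) Let $s^*$ be the announced equivalent. As $n_t\ll b\ll t$, we have $s^*\to\infty$, and $m\to0$ for $s=\lambda s^*$ with any fixed $\lambda>0$. So $\phi(x)$ and $\hat\phi(x)$ can be replaced by $\kappa x^\gamma$ in (\ref{A}) and (\ref{Q}). The formulas then simplify as follows.
\begin{itemize}
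\item If $d=1$, the Gaussian term is negligible. In the quenched case we are left with $\kappa t^{3/4}s^{1/4}(\log s)^{1/2}$, where $\log s\sim4\log(b/t^{3/4})$ and $\kappa^4=8\sigma^4/3$.
\item If $d=2$, in (\ref{A}) we can replace $tv(\sqrt{t/s})$ by $V_t$. Indeed, they are equivalent when $s\le(\log t)^2$, and otherwise the Gaussian term is negligible with either choice.
\item If $d=2$, the square of the right hand side of (\ref{Q}) is equivalent to $2\sigma^2ts\,[\pi^{-1}\log(t/s)+2K_2\log s]$. The bracket is of order $\log t$, and $\log s=\log(b^2/t)+O(\log\log t)$.
\item If $d\ge3$, we replace $v$ by $v_d$. In (\ref{Q}) we can also replace $\log s$ by $\log t$. Indeed, they are equivalent when $s\ge t/(\log t)^{10}$, and otherwise the second term is negligible with either choice.
\end{itemize}
In each case, the simplified expression is equivalent to $b$ at $s=s^*$. Each of its terms is homogeneous in the $s_i$, of degree at least $1/4$. So for every $\lambda>1$, the quantile at $s^*/\lambda$ is eventually smaller than $b$, and the quantile at $\lambda s^*$ is eventually larger than $b$. The probability of $\{X_t\ge b\}$ then lies between $e^{-\lambda s^*}$ and $e^{-s^*/\lambda}$.

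(ii) Let $S_t$ be the speed, and take $s=cS_t$ with $c>0$. The Gaussian term is $o(t)$. So the quantile divided by $t$ converges to $\psi(c)$, where $\psi(c)=\phi((c/c_d)^{(d+2)/d})$ in the annealed case, and $\psi(c)=\hat\phi(d^{2/d}c)$ in the quenched case. The announced rate function is $J(y)=\inf\{c:\psi(c)\ge y\}$. As $\psi$ is continuous and nondecreasing with $\psi(0)=0$, $J$ is lower semi-continuous, and strictly increasing on the part of $\R^+$ where it is finite.

Let $y>0$. If $c<J(y)$, then $\psi(c)<y$, so $\{X_t\ge yt\}$ eventually has probability at most $e^{-cS_t}$. Together with the same bound for $-\xi$, this gives the upper bound for closed sets, and the lower bound at $0$. If $J(y)<\infty$, then $\psi(J(y))=y$. So for any $\eta>0$, the event $\{X_t>(y-\eta)t\}$ eventually has probability at least $e^{-J(y)S_t}$. The event $\{X_t\ge(y+\eta)t\}$ is exponentially less likely, since $J(y+\eta)>J(y)$. This gives the lower bound at $y$. \fin

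\end{document}
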